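\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\KK{\mathbb K}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fL{\mathfrak L}
\def\fK{\mathfrak K}
\def\an{{\rm an}}
\def\Jac{\operatorname{Jac}}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Regularization by global blow ups of the source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a regularization theorem for real and complex analytic maps in which the source is never localized. One finite sequence of global blow ups with nonsingular centers serves for all points over a compact set. The target is modified locally by monomial substitutions, which may be ramified. We show that ramification is necessary: without it, the number of localizations needed in the source can grow linearly with the rank of the map.
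\end{abstract}

\maketitle

\section{Introduction}

In a sequence of local blow ups, one restricts to an open set, blows up a closed analytic subspace of it, and repeats. The restrictions matter, since a center chosen after a restriction need not extend to the whole of the previous blow up. Hironaka's \'etoiles \cite{H} organize these sequences. An \'etoile selects a point on each sequence belonging to it, much as a valuation does in algebraic geometry.

A morphism of connected analytic manifolds is \emph{regular} if its generic rank is the dimension of the target. Osgood's map $(x,y)\mapsto(x,xy,xye^y)$ has generic rank 2, but no nonzero germ at the origin vanishes on its image. So it is not regular to any subvariety.

Cutkosky's regularization theorem (Theorem 1.2 \cite{C1}) removes this behavior along an \'etoile. Given a complex analytic morphism $\phi:Y\to X$ and an \'etoile $e$ over $Y$, it gives a commutative diagram
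\begin{equation}\label{diag}
\begin{array}{ccc}
Y_e&\stackrel{\phi_e}{\rightarrow}&X_e\\
\beta\downarrow&&\downarrow\gamma\\
Y&\stackrel{\phi}{\rightarrow}&X
\end{array}
\end{equation}
in which $\beta\in e$ and $\gamma$ are products of local blow ups with nonsingular centers, $Y_e$ and $X_e$ are nonsingular, and $\phi_e$ is regular to a nonsingular subvariety $Z$ of $X_e$. Cutkosky \cite{C2} showed that $\phi_e$ can be made monomial, and Belotto da Silva and Bierstone \cite{BB} proved local monomialization in quasianalytic classes. In all of these theorems the source is localized repeatedly, and the result depends on the points which are chosen. It is shown in \cite{BB} that global blow ups of both source and target do not suffice, even for proper real analytic maps.

We show that localization can be removed entirely from the source. Let $\KK$ be $\RR$ or $\CC$.

\begin{Definition}
A germ $(X',p')\to(X,p)$ of a map of $m$-dimensional manifolds is a \emph{monomial substitution} if, in suitable coordinates centered at $p$ and $p'$, it is
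$$
x_i=\prod_{j=1}^m(z_j+c_j)^{a_{ij}}\quad(1\le i\le m),
$$
with $c_j\in\KK$, $a_{ij}\in\NN$ and $\det(a_{ij})\ne0$.
\end{Definition}

A blow up with nonsingular center has this form at each point, with determinant $\pm1$. A power substitution $x_i=z_i^{n_i}$ is a ramified example.

\begin{Theorem}\label{Main}
Suppose that $\phi:Y\to X$ is a morphism of real or complex analytic manifolds and $K\subset Y$ is compact. Then there exist an open neighborhood $U$ of $K$ and a finite product $\sigma:Y'\to U$ of global blow ups of nonsingular nowhere dense closed subvarieties with the following property. For every $q\in Y'$ there is a commutative diagram of germs
$$
\begin{array}{ccc}
(Y',q)&\stackrel{\phi_q}{\rightarrow}&X_q\\
\sigma\downarrow&&\downarrow\gamma_q\\
Y&\stackrel{\phi}{\rightarrow}&X
\end{array}
$$
such that $\gamma_q$ is a finite product of monomial substitutions, $\phi_q$ is regular to a nonsingular subvariety $Z_q$ of $X_q$, and the Jacobian of $\gamma_q$ is not identically zero on $Z_q$.
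\end{Theorem}

In particular, $\sigma$ does not depend on an \'etoile, and $U=Y$ if $K=Y$ is compact. There is no properness assumption, and $X$ and $Y$ need not carry nonconstant meromorphic functions. The theorem applies to a reduced complex space $Y$ after resolving its singularities.

One would most like to have Theorem \ref{Main} with $\gamma_q$ a product of local blow ups. This is false. To measure the failure, define a \emph{stage} to be a restriction to an open set followed by a finite sequence of global blow ups. A final restriction is not counted.

\begin{Theorem}\label{Stages}{\rm (Theorem \ref{Upper} and Example \ref{Lower})}
\begin{enumerate}
\item[1.] If $\phi$ is a morphism of connected complex manifolds of generic rank $r\ge1$, then {\rm(\ref{diag})} can be constructed, with nonsingular centers, so that $\beta$ has at most $r-1$ stages and $\gamma$ has at most $r$ stages.
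\item[2.] For every even $r\ge4$ there exist $\phi:\CC^r\to\CC^{r+1}$ of generic rank $r$ and an \'etoile $e$ such that $\beta$ has at least $r/2-1$ stages in every diagram {\rm(\ref{diag})}. This remains true if $\beta$ has arbitrary centers and $\gamma$ is any generically injective map whose Jacobian is not identically zero on $Z$.
\end{enumerate}
\end{Theorem}

Taking $r=6$, we see that determinants other than $\pm1$ are necessary in Theorem \ref{Main}. We do not determine the exact number of stages between the two bounds, and we do not prove that $\phi_q$ can be made monomial.

The closest earlier global result is by Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk \cite{ABTW}. They make the foliation by the fibers of a map monomial on an orbifold modification of the source; the local version is in \cite{Be}. Their theorem concerns the fibers rather than the image. For a generically immersive map, such as Osgood's, the foliation is zero.

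We prove Theorem \ref{Main} along a valuation of a ring of \emph{global} functions, by induction on its rank (Sections \ref{SecRing} and \ref{SecVal}). This kind of induction, and the attention to series of infinite value, come from \cite{Z} and \cite{C3}. Series which depend on the components of a map, and derivations along its fibers, are central in \cite{C2} and \cite{BB}. The new difficulty is that the centers in the target are transcendental, so that their preimages cannot be blown up. Section \ref{SecReg} passes from valuations to arbitrary manifolds, and Section \ref{SecPath} proves Theorem \ref{Stages}.

\section{Preliminaries on analytic maps}

Manifolds are Hausdorff and countable at infinity. We freely use resolution of singularities and principalization of ideals, for excellent schemes of characteristic zero and for analytic spaces near a compact set (\cite{H1}, \cite{BM}, \cite{T}). For a tuple $x=(x_1,\ldots,x_r)$ we write $dx=dx_1\wedge\cdots\wedge dx_r$. We recall two results.

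\begin{Proposition}\label{Known}
\begin{enumerate}
\item[1.] {\rm(Tougeron, III.3 \cite{To})} Let $C$ be a convergent (or formal) power series ring with maximal ideal $\mathfrak m$, and let $F$ be a $d$-tuple of convergent (or formal) series over $C$ in $d$ variables. Suppose that $y\in\mathfrak m^{\oplus d}$, $J=\Jac F(y)$, and $F(y)\equiv0$ modulo $J^2\mathfrak a$ for an ideal $\mathfrak a\subset\mathfrak m$. Then $F$ has a zero congruent to $y$ modulo $J\mathfrak a$.
\item[2.] {\rm(Gabri\`elov \cite{Ga}, Eakin and Harris \cite{EH})} Suppose that $z$ is a tuple of convergent series without constant terms and $dz\ne0$. If $H$ is a formal series and $H(z)$ converges, then $H$ converges.
\end{enumerate}
\end{Proposition}

Let $\rho:X'\to X$ be a germ of a map of $m$-dimensional manifolds, and let $x_1,\ldots,x_a$ be part of a coordinate system on $X$. Call $\rho$ \emph{logarithmic} for $x_1,\ldots,x_a$ if there is a part $z_1,\ldots,z_b$ of a coordinate system on $X'$ with two properties. Each $x_i$ with $i\le a$ is a unit times a monomial in $z_1,\ldots,z_b$, and a basis of the 1-forms with logarithmic poles on $x_1\cdots x_a=0$ pulls back to such a basis for $z_1\cdots z_b=0$. A monomial substitution is logarithmic at all nearby points, for those $x_i$ which vanish at the image point.

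\begin{Lemma}\label{Log}
Suppose that $\rho$ is logarithmic for $x_1,\ldots,x_a$, and complete these to any coordinate system $x_1,\ldots,x_m$. Then $\rho$ is the direct product of a monomial substitution in $\pm x_1,\ldots,\pm x_a$ with the identity in $x_{a+1},\ldots,x_m$.
\end{Lemma}

\begin{proof}
Taking residues shows that the exponent vectors $\alpha_1,\ldots,\alpha_a$ have rank $b$. Assume that the first $b$ are independent. Changing signs of the $x_i$ and multiplying the $z_j$ by units, we get $x_i=z^{\alpha_i}$ for $i\le b$. Define $z_i$, vanishing at the base point, by $x_i=z^{\alpha_i}(z_i+c_i)$ for $b<i\le a$ and by $x_i=z_i$ for $i>a$. The condition on forms says that $z_1,\ldots,z_m$ are coordinates.
\end{proof}

We call a germ $\psi:(Y,q)\to X$ \emph{regularizable} if $\psi=\gamma\psi'$, where $\gamma$ is a finite product of monomial substitutions and $\psi'$ is regular to a nonsingular subvariety on which $\Jac\gamma\not\equiv0$. By Lemma \ref{Log}, this is an open condition on $q$. If $\psi$ is regularizable and $\beta$ is a regular germ, then $\psi\beta$ is regularizable.

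\section{The analytic ring of a valuation}\label{SecRing}

Let $A$ be the ring of germs of analytic functions along a closed ball in an affine space over $\KK$. It is Noetherian \cite{F}, regular and excellent (Theorem 102 \cite{Ma}). An \emph{$A$-valuation ring} is a valuation ring $V$ with residue field $\KK$, given with a $\KK$-algebra homomorphism $A\to V$, such that $V$ has finite transcendence degree over the image of $A$. A \emph{model} of $V$ is a regular local ring $R$, dominated by $V$ and essentially of finite type over $A$, such that $V$ is algebraic over $R$. By resolution, $V$ is the directed union of its models.

If $y$ is a regular system of parameters of a model $R$, then the analytification $R^\an=\KK\{y\}$ is faithfully flat over $R$. The $\partial/\partial y_i$ preserve $R$, by the Jacobian criterion. Models $R\subset R'$ have the same dimension, and the Jacobian of $R^\an\to R'^\an$ is nonzero because the extension is algebraic. Thus
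$$
\cO=\cO(V)=\bigcup_RR^\an
$$
is a local domain, closed under substitution in convergent series. It is in general not a valuation ring. Call an element of $\cO$ \emph{tame} if it is a unit times a nonzero element of $V$. Divisors of tame elements are tame, since a nonzero element of $V$ is a unit times a monomial in arbitrarily large models.

Now suppose that $V\ne\KK$. By Abhyankar's inequality, $V$ has finite rank, and if $P$ is its smallest nonzero prime then $\overline V=V/P$ is an $A$-valuation ring. Let $k$ be the quotient field of $\overline V$. Call a model $R$ \emph{adapted} if $\overline R=R/\fp$ is a model of $\overline V$, where $\fp=P\cap R$. Adapted models are cofinal, by embedded resolution of $\fp$. Hence $\cO/P\cO=\cO(\overline V)$. A bar will denote the residue in this ring. Since $aP=P$ for $a\in V\setminus P$, an element $v$ with tame residue is tame and satisfies $vP\cO=P\cO$.

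For adapted $R$, let $R^\wedge$ be the completion of $R_\fp$. The completion of the localization of $R^\an$ at $\fp R^\an$ is faithfully flat over $R^\wedge$, and in it we form
$$
\cA_R=R^\an\cap R^\wedge.
$$
Put $\cA=\bigcup\cA_R$ and $\fn=\cA\cap P\cO$. By faithful flatness, residues of elements of $\cA_R$ lie in $\overline R$, so that $\cA=V+\fn$. For the same reason, an element of $\cO$ which is a quotient of elements of $\cA$ lies in $\cA$. Thus $\cC=V_P+\fn$ is a local ring with maximal ideal $\fn$ and residue field $k$. The binomial series shows that $1+\fn$ is closed under roots.

Let $w$ be the real valuation with ring $V_P$, and let $\fL$ be the completed algebraic closure of its completed quotient field. By continuity there is a homomorphism $\cC\to\fL$, which may have a kernel. So every $g\in\cC$ has a \emph{value} $w(g)\in[0,\infty]$.

\begin{Lemma}\label{Divide}
Suppose that $g\in\cC$. If $0\ne a\in V_P$ and $w(g)>w(a)$, then $g\in a\fn$. If $w(g)<\infty$, then $g\in b(1+\fn)$ for some $b\in V_P$.
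\end{Lemma}

\begin{proof}
Let $g\in\cA_R$ and $0\ne a\in V_P$, and choose $M$ with $\fp^M\subset aP$. Approximating $g$ in $R^\wedge$, we find $b\in R$ and $\delta\in R\setminus\fp$ such that $\delta g-b$ lies in the primary ideal $\fp^MR^\an$. Thus $\cC=V_P+a\fn$ for every such $a$. Both statements follow.
\end{proof}

In particular, $g$ divides $h$ in $\cC$ if $w(g)\le w(h)$ and $w(g)<\infty$. Also, an ideal of $\cO$ generated by elements of $\cA$ of infinite value contains no tame element.

\begin{Lemma}\label{Section}
Suppose that $f$ is a tuple in $\cA$ with $d\overline f\ne0$. Then $\cO\to\cO(\overline V)$ has a section $s$, commuting with substitution in convergent series, such that $s(\overline f)=f$. Every adapted model can be enlarged, without changing $\overline R$ or $R_\fp$, so that $s(\overline R)\subset\cA_R$. If $f=\rho(x)$, where $\rho$ is convergent and $x$ is a tuple of nonunits of $\cO$ of the same length as $f$, then $s(\overline x)=x$.
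\end{Lemma}

\begin{proof}
We first note a uniqueness statement. If $\rho(x)=\rho(x^*)$, $\overline x=\overline{x^*}$ and $\Jac\rho(\overline x)\ne0$, then $x=x^*$. Indeed, $x-x^*$ is annihilated by a matrix whose residue is the Jacobian matrix.

Adjoining elements of $V$ to $f$, we may assume that its length is $\dim\overline R$. Let $R$ be adapted with $f\subset\cA_R$, and choose regular parameters $(y,t)$ with $\fp=(t)$. If $a\in R$ has residue $G(\overline y)$, then
$$
G(y)=\sum_I(-t)^I\partial_t^Ia/I!\in\cA_R.
$$
Write $\overline f=F(\overline y)$, and let $\delta\in R$ lift $\Jac F(\overline y)$. Replace $R$ by the localization of $R[t/\delta^2]$ and $t$ by $t/\delta^2$. Now $\Jac F(y)$ is $\delta$ times a unit, and $f\equiv F(y)$ modulo $\delta^2(t)$. By Proposition \ref{Known} there is $y^*\equiv y$ modulo $(t)$ with $F(y^*)=f$. All derivatives of $F$ at $y$ lie in $R^\wedge$, so Hensel's lemma gives the same solution in $R^\wedge$. Put $s(G(\overline y))=G(y^*)$. Then $s(\overline R)\subset\cA_R$ by Taylor's formula. The uniqueness statement shows that $s$ does not depend on $R$, and gives the last assertion.
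\end{proof}

Given $s$, we identify $k$ with $s(k)\subset\cC$. We call an adapted model $R$ \emph{$s$-adapted} if $s(\overline R)\subset\cA_R$. Then
$$
R^\an=\KK\{s(\overline y),t\},\qquad\cA_R=R^\an\cap\overline R[[t]]\subset k[[t]].
$$
The partial derivatives in these coordinates preserve $\cA_R$ and extend to $k[[t]]$; those with respect to $s(\overline y)$ act on the coefficients. If $R\subset R'$ are $s$-adapted, then their Jacobian matrix is block triangular, so $k[[t]]\to k[[t']]$ is injective. We regard $\cC$ as a subring of the union of the rings $k[[t]]$. The map to $\fL$ is evaluation at the image $\tau$ of $t$.

\section{Regularization along a valuation}\label{SecVal}

In this section, tuples have entries in the maximal ideal of $\cO$. We say that $z$ is a \emph{transform} of $x$ if $x=\rho(z)$ for a finite product $\rho$ of monomial substitutions. Suppose that $dx\ne0$. An element $g$ of the quotient field of $\cO$ \emph{depends on} $x$ if $dg\wedge dx=0$. This notion is unchanged by transforms. Let $U(x)$ be the set of tame elements of $\KK\{x\}$ which are a unit times a monomial in $x$. It contains all divisors in $\KK\{x\}$ of its elements.

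\begin{Definition}\label{Good}
We define \emph{good} tuples by induction on the rank of $V$. If $V=\KK$, only the empty tuple is good. Otherwise, $x=(x',x'')$ is good if the following hold.
\begin{enumerate}
\item[1)] $x$ is a transform of a tuple $f$ in $V$ with $df\ne0$.
\item[2)] $\overline{x'}$ is good for $\overline V$, and $x'$ is a transform of a tuple $f'$ in $\cA$ with $d\overline{f'}\ne0$.
\item[3)] $x''_i=\xi_i/v_i$ with $\xi_i\in\fn$ and $v_i\in U(x')$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{Key}
Suppose that $x$ is good.
\begin{enumerate}
\item[A.] Suppose that $R$ is a model and $0\ne\delta\in R$. Then there exist a good transform $z$ of $x$ with $U(x)\subset U(z)$, and $\epsilon\in U(z)$, such that $\epsilon^ng\in\KK\{z\}$ whenever $n\ge0$ and $g\in\delta^{-n}R$ depends on $x$.
\item[B.] If a nonunit $g\in V$ does not depend on $x$, then $(x,g)$ has a good transform $z$ with $U(x)\subset U(z)$.
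\end{enumerate}
\end{Proposition}

Statement A allows us to put any nonzero $a\in V$ which depends on $x$ into $U(z)$. Indeed, if $\delta=a$, then $a$ and $\epsilon/a$ both lie in $\KK\{z\}$.

We prove the proposition by induction on the rank. It is trivial for $V=\KK$, so assume that it holds for $\overline V$. Let $s$ be a section for $f'$, so that $x'=s(\overline{x'})$. If $\overline{z'}$ is a good transform of $\overline{x'}$ with $U(\overline{x'})\subset U(\overline{z'})$, we call $z'=s(\overline{z'})$ a \emph{refinement} of $x'$. Then $U(x')\subset U(z')$, and $(z',x'')$ is a good transform of $x$. Using B for $\overline V$ and a section for $(f',g)$, we obtain in the same way:
\begin{enumerate}
\item[$(*)$] If $g\in\cA$ is a nonunit and $\overline g$ does not depend on $\overline{x'}$, then $(x',g)$ has a transform $z'$ which satisfies 2) of Definition \ref{Good}, with $U(x')\subset U(z')$.
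\end{enumerate}

\begin{proof}[Proof of B]
If $\overline g$ does not depend on $\overline{x'}$, use $(*)$. Otherwise, A for $\overline V$ gives a refinement $z'$ with $s(\overline g)\in\KK\{z'\}$. Then $(z',x'',g-s(\overline g))$ is the required transform.
\end{proof}

We turn to A. Let $\xi^\circ$ be the tuple of numerators in 3) for the given $x$. Replace $x$ by a good transform $z$ with $U(x')\subset U(z')$ for which \emph{the length of $z'$ is maximal}. From now on $x,f',s,\xi$ refer to this new tuple, and $\ell$ is the length of $\xi$. It suffices to prove:
\begin{enumerate}
\item[A$'$.] Suppose that $R$ is $s$-adapted, $f',\xi\subset\cA_R$, and $\delta\in\cA_R$ has finite value. Then there exist a good transform $z$ of $x$ with $U(x')\subset U(z')$, and $\epsilon\in U(z)$, such that $\epsilon^ng\in\KK\{z\}$ whenever $n\ge0$ and $g\in\delta^{-n}\cA_R$ depends on $x$.
\end{enumerate}
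To deduce A, enlarge $R$ and multiply $\delta$ by the $\xi^\circ_i$ of finite value. For these, $\epsilon/\xi^\circ_i\in\KK\{z\}$. So the tame entries of the original $x''$ divide $\epsilon$, and lie in $U(z)$.

\subsection*{Changes of variables over the dependent constants}

Let $\kappa\subset k$ be the field of elements which depend on $\overline{x'}$. Let $\Delta$ be the space of $k$-linear combinations of the $\partial/\partial\overline y_i$ which annihilate $\overline{f'}$. Then $\kappa$ is the field of constants of $\Delta$, and is algebraically closed in $k$. Let $\kappa^a\subset k^a$ be the algebraic closures in $\fL$.

Say that an $\ell$-tuple $\eta$ in $\fn$ is \emph{attained} if $(z',\eta_1/v_1,\ldots,\eta_\ell/v_\ell)$ is a transform of $x$ for some refinement $z'$ and some $v_i\in U(z')$. This transform is good. We may refine $z'$ further, and so write any given nonzero element of $\kappa$ as a quotient of elements of $U(z')$. We may also multiply $v_i$ by any element of $U(z')$, since this is a monomial substitution. In particular we may make all $v_i$ equal.

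\begin{Lemma}\label{Converge}
Suppose that $\eta$ is attained, $R$ is $s$-adapted, $f',\eta\subset\cA_R$ and $0\ne\delta\in\cA_R$. Then $\eta$ is attained by a tuple $z=(z',\eta/v)$, with $v\in U(z')$, such that $v^ng\in\KK\{z\}$ for all $n\ge0$ and $g\in\kappa[[\eta]]\cap\delta^{-n}\cA_R$.
\end{Lemma}

\begin{proof}
Let $J\in\cA_R$ be a nonzero maximal minor of the Jacobian matrix of $(f',\eta)$. Cramer's rule gives derivations $D_i$, with coefficients in $J^{-1}\cA_R$, such that $D_if'=0$, $D_i\eta_i=1$ and $D_i\eta_j=0$ for $j\ne i$. They annihilate $\kappa$, so they act on $\kappa[[\eta]]$ as the partial derivatives. If $g=\sum b_I\eta^I$ is as in the statement, then $D^Ig\in k[[t]]$ has constant term $I!\,b_I$, and
$$
(\delta J^2)^{n+|I|}D^Ig\in\overline R[[t]].
$$
Let $\delta_0\in\overline R$ be the coefficient of the lexicographically smallest monomial of $\delta J^2$. Comparing smallest terms gives $\delta_0^{n+|I|}b_I\in\overline R$.

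By A for $\overline V$, we can choose $z'$ and $v$, independently of $g$ and $n$, so that all $v^{n+|I|}b_I$ lie in $\KK\{z'\}$. Then
$$
H(z)=\sum_Iv^{n+|I|}b_I\,(\eta/v)^I
$$
is a formal series in $z$. Take an $s$-adapted $R_1\supset R$ with $z\subset R_1^\an$. The sum of the terms of $\delta^nH(z)$ with $|I|<M$ is congruent to $v^n\delta^ng$ modulo $\fp_1^MR_1^\an$. Thus $\delta^nH(z)=v^n\delta^ng$ in the completion of $R_1^\an$ at its maximal ideal. By faithful flatness, $H(z)=v^ng\in R_1^\an$. So $H$ converges, by Proposition \ref{Known}.
\end{proof}

\begin{Lemma}\label{Moves}
Suppose that $\eta$ is attained and $\zeta$ is an $\ell$-tuple in $\fn$. Then $\zeta$ is attained in each of the following cases.
\begin{enumerate}
\item[1)] $\zeta$ is a regular system of parameters of $\kappa[[\eta]]$.
\item[2)] $\eta_i=b_i\prod_j(\zeta_j+c_j)^{a_{ij}}$, with $b_i\in\kappa^*$, $c_j\in\{0,1\}$, $a_{ij}\in\NN$ and $\det(a_{ij})\ne0$.
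\end{enumerate}
\end{Lemma}

\begin{proof}
We can multiply $\eta_i$ by any $b\in\kappa^*$: if $b=b'/b''$ with $b',b''\in U(z')$, then $b\eta_i/(b'v_i)=\eta_i/(b''v_i)$. Taking $v_i=v_j$, we can add $\eta_j$ to $\eta_i$. This gives all linear changes over $\kappa$.

In case 1) we may therefore assume that $\zeta\equiv\eta$ modulo $(\eta)^2$. By Lemma \ref{Converge}, $\zeta-\eta$ is a convergent series in $(z',\eta/v)$, of order at least 2 in $\eta/v$. Thus $(z',\zeta/v^2)$ is a coordinate system of $\KK\{z',\eta/v^2\}$.

In case 2) we may assume that $b_i=1$ and $v_i=v$ for all $i$. Since $\eta_i$ is not a unit, $n_i=\sum_{c_j=0}a_{ij}$ is positive. Put $u_j=\zeta_j/v$ if $c_j=0$, and $u_j=\zeta_j$ otherwise. Then $\eta_i/v^{n_i}=\prod_j(u_j+c_j)^{a_{ij}}$.
\end{proof}

A \emph{descendant} of $\eta$ is a tuple obtained from it by finitely many of these two moves. Below, $k^a[[\eta]]$ is a formal power series ring in $\ell$ variables, with its evaluation map to $\fL$.

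\begin{Lemma}\label{Princ}
Suppose that $\eta$ is a descendant of $\xi$ and $F,G\in k^a[[\eta]]$, with $w(F)\le w(G)$ and $w(F)<\infty$. Then there is a descendant $\zeta$ of $\eta$ such that, in $k^a[[\zeta]]$, $F$ is a unit times a monomial and divides $G$.
\end{Lemma}

\begin{proof}
We first show that if $\zeta$ is attained and $w(\zeta_1)=w(\zeta_2)<\infty$, then the residue of $\zeta_2/\zeta_1\in\cC$ lies in $\kappa$. Suppose not. Exchanging the two entries if necessary, we may assume that the residue is in $\overline V$. Then $\zeta_2/\zeta_1=g+c$, with $c\in\KK$ and $g$ a nonunit of $\cA$. Replacing $\zeta_2/v$ by $g$ in $(z',\zeta/v)$ is a monomial substitution. Now $(*)$, applied to $(z',g)$, contradicts the maximality of the length of $x'$.

If all $\eta_i$ have infinite value, then $F$ is a unit. Otherwise, choose $M$ with $M\min w(\eta_i)>w(F)$. Write
$$
F\equiv\sum\lambda_iF_i,\qquad G\equiv\sum\lambda_iG_i\pmod{(\eta)^M},
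$$
where $F_i,G_i\in\kappa[\eta]$ and the $\lambda_i\in k^a$ are linearly independent over $\kappa$. Principalize the ideal of $\kappa[\eta]$ generated by $(\eta)^M$ and all $F_i,G_i$, by blowing up nonsingular centers over the origin.

The map $\kappa[\eta]\to\cC$ lifts at each step to the local ring of a $\kappa$-rational point whose regular parameters form a descendant. To see this, choose parameters $\zeta$ in which the next center is $\zeta_1=\cdots=\zeta_j=0$; this is move 1). The least value among these equations is finite, and we may suppose that it is $w(\zeta_1)$. The $\zeta_i/\zeta_1$ with $i\le j$ lie in $\cC$ by Lemma \ref{Divide}, and have residues in $\kappa$. So the blow up is move 2).

At the end the ideal is generated by a monomial $\mu$, and $w(\mu)\le w(F)$. Thus $(\eta)^M\subset\mu\cdot(\zeta)$, so some $F_i/\mu$ or $G_i/\mu$ is a unit. By linear independence, $F/\mu$ or $G/\mu$ is a unit. Since $w(F)\le w(G)$, $F/\mu$ is a unit.
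\end{proof}

\subsection*{Expansion of dependent functions}

Let $R$ and $\delta$ be as in A$'$, and let $\Xi(t)\in k[[t]]^{\oplus\ell}$ be the expansion of $\xi$. We say that we are in the \emph{degenerate case} if no $\xi_i$ has finite value.

Outside of this case we make the following construction. Let $\fK_0\subset\fL$ be the field generated by $\kappa^a$ and all roots of the images of elements of $\kappa[\xi]$. Its value group is divisible and nonzero. Its residue field is $\kappa^a$, since by Lemma \ref{Princ} a quotient of two elements of $\kappa[\xi]$ of equal finite value has residue in $\kappa$. Therefore
$$
w\Big(\sum\lambda_ia_i\Big)=\min w(a_i)
$$
if $a_i\in\fK_0$ and the $\lambda_i\in k^a$ are linearly independent over $\kappa^a$.

Let $\fK$ be the closure in $\fL$ of the compositum $k^a\fK_0$. It is complete, with divisible value group and algebraically closed residue field of characteristic zero, so it is algebraically closed. By the displayed formula, each $\partial\in\Delta$ extends to a derivation of $\fK$ which vanishes on $\fK_0$ and satisfies $w(\partial a)\ge w(a)$. Choose $\varpi\in\fK$ with $0<w(\varpi)\le\min w(\tau_j)$. The Tate algebra $\fK\langle t/\varpi\rangle$ contains $k^a[[t]]$. Put
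$$
\mathfrak B=\fK\langle t/\varpi\rangle/(\Xi(t)-\Xi(\tau)).
$$
This is the affinoid algebra of the fiber through the $\fL$-point $\tau$. Every prime of $\mathfrak B$ is an intersection of maximal ideals with residue field $\fK$ (6.1 \cite{BGR}).

\begin{Lemma}\label{Minor}
Some $\ell\times\ell$ minor $J$ of $(\partial\Xi_i/\partial t_j)$ has finite value. The same holds in every larger $s$-adapted model.
\end{Lemma}

\begin{proof}
The equations $f=\rho(x)$, $f'=\rho'(x')$ and $\xi_i=v_ix_i''$ of Definition \ref{Good} give
$$
\Jac\rho(x)\,df'\wedge d\xi=\Jac\rho'(x')\,v_1\cdots v_\ell\,df.
$$
The residue of $\Jac\rho'(x')$ divides the Jacobian minors of $\overline{f'}$, so $\Jac\rho'(x')$ is tame. Thus the ideal of maximal Jacobian minors of $(f',\xi)$ contains a tame element. By Lemma \ref{Divide}, one of these minors has finite value. Since $f'\subset k$, it follows that the matrix whose columns are the $\partial\Xi/\partial t_j$ and the $\partial\Xi$, for $\partial$ in a basis of $\Delta$, has an $\ell\times\ell$ minor $J_0$ of finite value.

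In the degenerate case, let $\mathfrak h$ be the kernel of $k[[t]]\to\fL$. Since $J_0\notin\mathfrak h$, the $\Xi_i$ are part of a regular system of parameters of $k[[t]]_{\mathfrak h}$. The Jacobian criterion for power series rings in characteristic zero gives $J$.

In the other case, suppose that all the minors in question vanish at $\tau$. Then $\mathfrak B$ has a $\fK$-point $\tau^*$ at which they all vanish and $J_0$ does not. Applying $\partial\in\Delta$ to $\Xi(\tau^*)=\Xi(\tau)\in\fK_0^{\oplus\ell}$ gives
$$
(\partial\Xi)(\tau^*)+\sum_j\frac{\partial\Xi}{\partial t_j}(\tau^*)\,\partial\tau_j^*=0.
$$
So the extra columns do not raise the rank at $\tau^*$, a contradiction. The argument applies equally to a larger model.
\end{proof}

Let $\eta$ be a descendant of $\xi$, ordered so that $\eta_1,\ldots,\eta_h$ are its entries of finite value. A \emph{Puiseux ring} is a ring
$$
T=k^a[[\eta_1^{1/N},\ldots,\eta_h^{1/N},\eta_{h+1},\ldots,\eta_\ell]],
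$$
with the map to $\fL$ given by a choice of roots. If $\eta_1\cdots\eta_h$ is a unit times a monomial in a descendant $\zeta$ of $\eta$, then $T$ maps to a Puiseux ring of $\zeta$, compatibly with the maps to $\fL$. We call this an \emph{extension} of $T$.

\begin{Lemma}\label{Puiseux}
If $F,G\in T$, $w(F)\le w(G)$ and $w(F)<\infty$, then in some extension of $T$, $F$ is a unit times a monomial and divides $G$.
\end{Lemma}

\begin{proof}
Call the product of a monomial of $T$ with an element of $k^a[[\eta]]$ homogeneous. Every element of $T$ is a finite sum of homogeneous elements, and these remain homogeneous in extensions. For homogeneous $F$ and $G$, apply Lemma \ref{Princ} to $\eta_1\cdots\eta_hF^N$ and $\eta_1\cdots\eta_hG^N$. If moreover $w(F)=w(G)$, then $G/F$ is a root of a unit of $k^a[[\zeta]]$, so $F+G$ becomes homogeneous.

In general we may thus assume that the finite values of the homogeneous summands of $F$ are distinct, and likewise for $G$. Now make the summand of $F$ of least value a unit times a monomial, dividing all summands of $F$ and $G$.
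\end{proof}

Given $T$, Lemma \ref{Divide} and resolution provide an $s$-adapted $R'\supset R$ with $\eta\subset\cA_{R'}$, and regular parameters $t'$ of $R'_{\fp'}$, such that
\begin{equation}\label{monom}
\eta_i\in k^*\,t'^{\alpha_i}(1+\fn)\quad\text{for }i\le h.
\end{equation}
This gives a homomorphism $T\to k^a[[t'^{1/N}]]$, which we choose compatibly with the maps to $\fL$. It is injective, since $(\partial\eta_i/\partial t'_j)$ has rank $\ell$ by Lemma \ref{Minor}.

\begin{Lemma}\label{Expand}
There exist a Puiseux ring $T$ and a monomial $\mu$ in $\eta_1,\ldots,\eta_h$ such that $\mu^ng\in T$ whenever $n\ge0$ and $g\in\delta^{-n}\cA_R$ depends on $x$.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the ring of $g\in k[[t]][1/J\delta]$ such that $d_tg\wedge d_t\Xi=0$. It contains the elements in the statement. It is stable under the derivations $\partial/\partial\Xi_i$ defined by $d_tg=\sum(\partial g/\partial\Xi_i)\,d_t\Xi_i$. At a point $p$ over $\fL$ whose coordinates have positive value, and where $J\delta\ne0$, each $g\in\mathcal F$ satisfies
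\begin{equation}\label{Taylor}
g(p+u)=\sum_I\frac1{I!}\frac{\partial^Ig}{\partial\Xi^I}(p)\,\big(\Xi(p+u)-\Xi(p)\big)^I
\quad\text{in }\fL[[u]].
\end{equation}
A power series over $k^a$ is determined by its Taylor expansion at any point whose coordinates have positive value, since a nonzero series has a derivative which is a unit.

Consider the degenerate case. The image of $g\in\mathcal F$ in the quotient field of $k[[t]]/\mathfrak h$ has zero differential, so it is algebraic over $k$ (use Noether normalization). Hence the coefficients in (\ref{Taylor}) at $p=\tau$ lie in $k^a$. Since $\Xi(\tau)=0$, we get $g\in k^a[[\xi]]$, and we take $\mu=1$.

In the other case we construct a section of $\Xi$. Let $\mathfrak q$ be a minimal prime of $\mathfrak B$ which vanishes at $\tau$. Choose a $\fK$-point $\tau^*$ of $V(\mathfrak q)$ where $J\delta\ne0$. The fiber is nonsingular at $\tau^*$, so it coincides with $V(\mathfrak q)$ near $\tau^*$. By (\ref{Taylor}) at $\tau^*$, every $g\in\mathcal F$ is constant on $V(\mathfrak q)\setminus V(J\delta)$.

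By Lemma \ref{Princ}, any finitely many of the roots which generate $\fK_0$ lie in the image of a Puiseux ring. By Lemma \ref{Puiseux}, so do any finitely many elements of $k^a\fK_0$ of positive value. Hence there are Puiseux rings $T$, and tuples $\theta_0$ in their maximal ideals, whose images in $\fL$ are arbitrarily close to $\tau^*$. As the approximation improves, $w(J(\theta_0))$ stabilizes and $w(\Xi(\theta_0)-\xi)$ tends to infinity.

Fix a large power $\nu$ of an entry of $\xi$ of finite value. For a close enough approximation, Lemma \ref{Puiseux} gives an extension of $T$ in which $J(\theta_0)^2\nu$ divides $\Xi(\theta_0)-\xi$. Proposition \ref{Known}, applied in the $\ell$ variables of the minor $J$, gives a tuple $\theta\equiv\theta_0$ modulo $\nu$ in $T$ with
$$
\Xi(\theta)=\xi.
$$
Its image $\tau^{**}$ is a point of the fiber close to $\tau^*$, so it lies on $V(\mathfrak q)\setminus V(J\delta)$. After a further extension, $\delta(\theta)$ divides a monomial $\mu$ in $\eta_1,\ldots,\eta_h$.

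It remains to show that $g(t)=g(\theta)$ for $g\in\mathcal F$, where we view $t$ and $\theta$ in $k^a[[t'^{1/N}]]$. Take Taylor expansions at the image of $t'^{1/N}$ in $\fL$. Then $t$ and $\theta$ have constant terms $\tau$ and $\tau^{**}$, and $\Xi(t)=\Xi(\theta)$. The coefficients in (\ref{Taylor}) agree at $\tau$ and $\tau^{**}$, since both points lie on $V(\mathfrak q)$. So the two expansions agree.
\end{proof}

The roots in $T$ need not exist in $\cO$. The next lemma keeps only those which do.

\begin{Lemma}\label{Descent}
There exist a descendant $\zeta$ of $\xi$, and a monomial $\mu_1$ in its entries of finite value, such that $\mu_1^ng\in\kappa[[\zeta]]$ whenever $n\ge0$ and $g\in\delta^{-n}\cA_R$ depends on $x$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Expand}, write $\mu^ng=\sum c_\lambda\eta^\lambda\in T$. Let $\partial\in\Delta$ act on the coefficients of $k^a[[t'^{1/N}]]$. By Lemma \ref{Minor}, we can add to it a combination of the $\partial/\partial t'_j$, over the quotient field, to obtain a derivation $D$ with $D\eta=0$. Also $Df'=0$, so $D$ annihilates $\mu^ng$. Thus $\sum\partial(c_\lambda)\eta^\lambda=0$, and so $c_\lambda\in\kappa^a$.

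Consider the automorphisms of $k^a[[t'^{1/N}]]$ which act on coefficients by an element of ${\rm Gal}(k^a/k)$ and multiply the variables by $N$-th roots of unity. They fix $\mu^ng$, and multiply each $\eta_i^{1/N}$ by a root of unity. So they fix each term $c_\lambda\eta^\lambda$.

Let $\mathcal G$ be the group of all fixed elements $c\,\eta_1^{\lambda_1}\cdots\eta_h^{\lambda_h}$ with $0\ne c\in\kappa^a$ and $\lambda\in\frac1N\ZZ^h$. By (\ref{monom}), each of them lies in $k^*t'^\alpha(1+\fn)$ with $\alpha$ integral. So it lies in $\cC$ if its value is nonnegative. The exponents $\lambda$ form a lattice $\Lambda\supset\ZZ^h$, and the kernel of $\mathcal G\to\Lambda$ is $\kappa^*$.

Take a regular subdivision of the positive orthant for the lattice dual to $\Lambda$, and a maximal cone containing $(w(\eta_1),\ldots,w(\eta_h))$. Its dual basis gives $m_1,\ldots,m_h\in\mathcal G$, of nonnegative value, whose exponents generate a monoid containing $\Lambda\cap\QQ_{\ge0}^h$. If $w(m_j)>0$, put $\zeta_j=m_j$. If $w(m_j)=0$, then $m_j^N\in\kappa(\eta)$ has residue in $\kappa$ by Lemma \ref{Princ}, and hence so does $m_j$. In this case scale $m_j$ to have residue 1, and put $\zeta_j=m_j-1$. Put $\zeta_j=\eta_j$ for $j>h$.

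Then $\zeta$ is obtained from $\eta$ by move 2). Each term $c_\lambda\eta^\lambda$ is a polynomial in $\zeta$ over $\kappa$, of order at least $|\lambda|$. Thus $\mu^ng\in\kappa[[\zeta]]$. Finally, $\mu$ is a unit of $\kappa[[\zeta]]$ times a monomial $\mu_1$ of the required kind.
\end{proof}

Apply Lemma \ref{Converge} to $\zeta$ and $\delta$, in a sufficiently large model. We get $z=(z',\zeta/v)$ with $(v\mu_1)^ng\in\KK\{z\}$, and $\epsilon=v\mu_1\in U(z)$. This proves A$'$, and completes the proof of Proposition \ref{Key}.

\begin{Theorem}\label{AlongV}
Suppose that $f_1,\ldots,f_m$ lie in the maximal ideal of an $A$-valuation ring $V$. Then for all sufficiently large models $R$, the germ of a map to $\KK^m$ defined by $f_1,\ldots,f_m\in R^\an$ is regularizable.
\end{Theorem}

\begin{proof}
Order the $f_i$ so that $df_1,\ldots,df_r$ is a maximal independent set of their differentials. Starting from the empty tuple, use B of Proposition \ref{Key} $r$ times, and then A with $n=0$. We obtain $z$ with $dz\ne0$ such that $(f_1,\ldots,f_r)=\rho(z)$, where $\rho$ is a product of monomial substitutions, and $f_i=G_i(z)$ for $i>r$, with $G_i$ convergent. Take $\gamma=\rho\times{\rm id}$. The map $(z,f_{r+1},\ldots,f_m)$ is regular to the graph of $(G_{r+1},\ldots,G_m)$.
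\end{proof}

\section{Regularization of analytic maps}\label{SecReg}

\begin{Proposition}\label{Stein}
Suppose that $Y$ and $X$ are closed submanifolds of affine spaces over $\KK$, $\phi:Y\to X$ is a morphism and $K\subset Y$ is compact. Then there is a coherent ideal $\mathcal J$ on a neighborhood of $K$, with nowhere dense zero set, such that $\phi\beta$ is regularizable for every regular germ $\beta:(W,q)\to Y$ for which $\beta(q)\in K$ and $\mathcal J\cO_{W,q}$ is principal.
\end{Proposition}

\begin{proof}
Let $A$ be the ring of a closed ball whose interior contains $K$, and let $A_Y$ be its quotient by the ideal of $Y$. Consider the blow ups $B\to{\rm Spec}\,A_Y$ of nowhere dense subschemes for which $B$ is regular. They form a directed system. The points of the manifold $B^\an$ which lie over $K$ form a compact set. Let $B^*$ be its closed subset of points where $B^\an\to X$ is not regularizable. If $B_1$ dominates $B$, then $B_1^*$ maps into $B^*$.

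Suppose that no $B^*$ is empty. By compactness, there is a compatible family of points $q_B\in B^*$. The union $V$ of the algebraic local rings $\cO_{B,q_B}$ is an $A$-valuation ring, and these rings are cofinal among its models. Some of the affine coordinates are local coordinates on $X$ at the image point, and their pull backs lie in $A_Y$. Theorem \ref{AlongV} now gives a contradiction.

So some $B^*$ is empty. Let $\mathcal J$ be the ideal whose blow up is $B$. A germ $\beta$ as in the statement lifts to a regular germ into $B^\an$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Real analytic manifolds embed as closed submanifolds of affine spaces \cite{Gr}. So in the real case we apply Proposition \ref{Stein} to a compact neighborhood of $K$ and principalize $\mathcal J$.

In the complex case we add parameters to make the manifolds Stein, and then remove them. Let $Y^c$ and $X^c$ be the conjugate manifolds. The diagonals have Stein open neighborhoods $\tilde Y\subset Y\times Y^c$ and $\tilde X\subset X\times X^c$ \cite{Gr}. Put $S=Y^c\times X^c$ and
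$$
\Omega=\{(y,y',x')\in Y\times S\mid(y,y')\in\tilde Y,\ (\phi(y),x')\in\tilde X\}.
$$
This open set is Stein, since it is isomorphic to a closed submanifold of $\tilde Y\times\tilde X$. Define $\Phi:\Omega\to\tilde X$ by $\Phi(y,y',x')=(\phi(y),x')$. The map $j(y)=(y,y,\phi(y))$ is a continuous section of $\Omega\to Y$. Proposition \ref{Stein}, applied to $\Phi$ and a compact neighborhood of $j(K)$, gives an ideal $\mathcal J$.

For $y$ near $K$, let $\mathcal I_y\subset\cO_{Y,y}$ be generated by the Taylor coefficients, with respect to coordinates on $S$, of the elements of $\mathcal J_{j(y)}$. By Taylor's formula, $\mathcal I_y\cO_{\Omega,j(y)}$ is the stalk of the coherent ideal generated by $\mathcal J$ and all its derivatives along $S$. Near $j(y)$, this coherent ideal is therefore generated by finitely many functions on $Y$. Since $j$ is continuous, the $\mathcal I_y$ form a coherent ideal $\mathcal I$. Let $\sigma:Y'\to U$ be a principalization of $\mathcal I$ over a small neighborhood of $K$.

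Let $q\in Y'$ and write $j(\sigma(q))=(\sigma(q),s_0)$. Let $a$ generate $\mathcal I\cO_{Y',q}$. Near $(q,s_0)$, $a$ divides the pull backs of the generators of $\mathcal J$, and one of the quotients is not identically zero on $\{q\}\times S$. So $\mathcal J$ becomes principal at $(q,s)$ for general $s$ near $s_0$. At such a point, $\Phi\circ(\sigma\times{\rm id})$ factors as
$$
Y'\times S\stackrel{\Psi}{\rightarrow}Z\subset\tilde X_l\to\cdots\to\tilde X_0=\tilde X,
$$
as in the definition of a regularizable germ.

Move $s$ slightly, to a general point. Then the Jacobian of $\tilde X_l\to\tilde X$ is not identically zero on $\Psi(Y'\times\{s\})$. Each substitution $\tilde X_{i+1}\to\tilde X_i$ is logarithmic for some coordinates $x_1,\ldots,x_a$ on $\tilde X_i$ which vanish at the image of $(q,s)$. Since $s$ is general, they vanish on the whole image of the germ of $\{q\}\times S$. As $S\to X^c$ is a submersion, $x_1,\ldots,x_a$ and the coordinates of $X^c$ are together part of a coordinate system on $\tilde X_i$. By Lemma \ref{Log}, the substitutions restrict to monomial substitutions between the fibers over $X^c$.

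Let $X_q$ and $Z_q$ be the fibers of $\tilde X_l$ and $Z$ through $\Psi(q,s)$. Let $r$ be the generic rank of $\phi$ near $\sigma(q)$. Then $\dim Z=r+\dim X^c$, and $Z\to X^c$ is a submersion. So $Z_q$ is nonsingular of dimension $r$. The map $\phi_q=\Psi(\cdot,s)$ lifts $\phi\sigma$, so it has generic rank $r$ and is regular to $Z_q$.
\end{proof}

\section{Regularization without ramification}\label{SecPath}

In this section $\KK=\CC$. For an \'etoile $e$, let $V_e$ be the union of the local rings at the centers of $e$ on the nonsingular sequences in $e$. It is a valuation ring (Section 6 of \cite{C1}). An \emph{analytic subalgebra} of $V_e$ is the image of a convergent power series ring.

The next lemma uses the method of blowing up the coefficients of a series, which is familiar from local flattening and subanalytic geometry (\cite{P}, \cite{LTZ}).

\begin{Lemma}\label{Fiber}
Suppose that $\phi:Y\to X$ has generic rank $r$, and that $B\subset C$ are analytic subalgebras of $V_e$ which contain the image of the local ring of $X$. Suppose that $\dim C=r$ and $\dim C/\mathfrak m_BC=j>0$. Then $B$ has a nonzero ideal $I$ with the following property. Let $B_1$ and $C_1$ be the analytic algebras generated over $B$ and $C$ by the same finitely many elements of $V_e$, which are quotients of elements of $B$. If $IB_1$ is principal, then $\dim C_1=r$ and $\dim C_1/\mathfrak m_{B_1}C_1<j$.
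\end{Lemma}

\begin{proof}
All of these algebras have dimension at least $r$, because of the rank. Since $C_1$ is a quotient of a local ring of a blow up of $C$, its dimension is $r$.

Choose a finite homomorphism $B\{u_1,\ldots,u_j\}\to C$. By dimension, its kernel contains some $G\ne0$. Let $I$ be generated by the coefficients of $G$. If $IB_1=(a)$, then $G/a\in B_1\{u\}$ maps to zero in $C_1$, and has a nonzero residue $G_0\in\CC\{u\}$. The ring $C_1/\mathfrak m_{B_1}C_1$ is finite over $\CC\{u\}/(G_0)$.
\end{proof}

\begin{Theorem}\label{Upper}
Suppose that $\phi:Y\to X$ is a morphism of connected complex manifolds of generic rank $r\ge1$, and $e$ is an \'etoile over $Y$. Then there is a diagram {\rm(\ref{diag})}, with nonsingular centers, such that $\beta$ has at most $r-1$ stages and $\gamma$ has at most $r$ stages.
\end{Theorem}

\begin{proof}
Let $B\subset V_e$ be the image of the local ring of $X$. Theorem 1.2 of \cite{C2} gives an analytic subalgebra $C\supset B$ of dimension $r$. We have $\dim C/\mathfrak m_BC\le r-1$.

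Lift the ideal of Lemma \ref{Fiber} to $X$, principalize it, and pass to the point determined by $V_e$. No center contains the image of $Y$. After at most $r-1$ such stages, the current algebra $C$ is finite over the image of the local ring of the target. That image is therefore the local ring of an irreducible subvariety of dimension $r$. An embedded resolution of this subvariety is the last stage. We have constructed $\gamma$ and $Z$, with $\Jac\gamma\not\equiv0$ on $Z$.

Now start again from $B$, and let $C\subset V_e$ be the local ring of this $Z$. At each step let $B_{i+1}=B_i\{I/a\}$, where $I$ is given by Lemma \ref{Fiber} and $a\in I$ generates $IV_e$. After at most $r-1$ steps, $C_i$ is finite over $B_i$. The germ with local ring $C_i$ maps injectively to $X$ outside of a proper analytic subset. So this finite extension has degree one, and $C$ lies in the normalization of $B_i$.

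Principalize the successive ideals $I$ on the source, using one stage for each. We obtain $\beta\in e$ such that the local ring of $Y_e$ contains $B_i$. It is normal, so it contains $C$. This inclusion defines $\phi_e$.
\end{proof}

In the following example a hypersurface of the source is glued to itself. Without ramification, the two sheets can only be separated after this hypersurface has become analytic, and this takes many stages.

Fix $n\ge1$, and put $r=2n+2$. Let $E_{jj}(s)=s$, and $E_{ij}(s)=\exp(s^i)-1$ for $i>j$. For $a=(a_1,\ldots,a_n)$, define $P=(P_1,\ldots,P_{n+1})$ by
$$
P_i(t,a)=\sum_{j=1}^{\min(i,n)}t^jE_{ij}(a_j).
$$
For $y,p,q\in\CC^{n+1}$, put
$$
\psi(t,a,y)=(t,y,P(t,a)),\qquad Q(t,p,q)=\big(t,\ p+q,\ (p_1-q_1)(p-q)\big).
$$

\begin{Example}\label{Lower}
The map $\phi=Q\psi:\CC^r\to\CC^{r+1}$ has generic rank $r$, and there is an \'etoile $e$ over $\CC^r$ with the following property. Suppose that in a commutative diagram {\rm(\ref{diag})} of manifolds, $\beta\in e$, $\phi_e$ is regular to a nonsingular subvariety $Z$, and $\gamma$ is generically injective with $\Jac\gamma\not\equiv0$ on $Z$. Then $\beta$ has at least $n$ stages.
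\end{Example}

\begin{proof}
The map $\psi$ is an immersion where $t\ne0$, and $Q$ is a local isomorphism where $p_1\ne q_1$. So the generic rank is $r$.

\emph{The \'etoile.} The substitution
$$
y_i=P_i(t,b)\quad(i\le n),\qquad y_{n+1}=P_{n+1}(t,b)+c
$$
is a product of local blow ups, with coordinates $(t,a,b,c)$. Put
$$
(u_1,\ldots,u_r)=(a+b,\ a-b,\ t,\ c).
$$
Let $W_N$ be the further product of local blow ups with coordinates $v$ given by $u_1=v_1$ and $u_{i+1}=u_i^Nv_{i+1}$. Of any two Laurent monomials in $u$, one divides the other on $W_N$ for large $N$. So every nonzero ideal at the origin of some $W_N$ becomes principal on a later one. Hence the neighborhoods of the origins of the $W_N$ belong to an \'etoile $e$, and are cofinal in it.

Given the diagram, choose $N>n$ and a small polydisc $W\subset W_N$ which dominates $Y_e$. Let $H\subset W$ be the hypersurface $v_r=0$. The map $W\to Y$ is a local isomorphism at general points of $H$, and hence so is $W\to Y_e$.

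\emph{Some nonzero germ on $Y_e$ vanishes on $H$.} Exchanging $a$ and $b$ induces an involution $\iota$ of $W$ which preserves $H$. On $H$ we have $c=0$, so $\iota$ exchanges the components $p$ and $q$ of $\psi$. Since $Q$ is symmetric in $p$ and $q$, the composite $\Phi:W\to X$ satisfies $\Phi\iota=\Phi$ on $H$.

Where $t\ne0$, the image of $d\psi$ contains $\partial/\partial p_{n+1}$ and does not contain $\partial/\partial q_{n+1}$. Thus for general $z\in H$, the images of $d\Phi_z$ and $d\Phi_{\iota z}$ are different.

Suppose that neither $(\Jac\gamma)\circ\phi_e$ nor the Jacobian of $\phi_e:Y_e\to Z$ vanishes identically on $H$. A generically injective map is injective outside of its critical locus. So for general $z\in H$, the points $z$ and $\iota z$ have the same image in $Z$, and $W\to Z$ is a local isomorphism at both. Then $d\Phi_z$ and $d\Phi_{\iota z}$ have the same image, a contradiction.

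\emph{No such germ exists after fewer than $n$ stages.} Let $M$ be the field of meromorphic germs in $v_1,\ldots,v_{2n}$, so that $\cO_{W,0}\subset M[[t,v_r]]$. The partial derivatives in the variables $(a,b)$ act on $M$. Let $M_j$ be the subfield annihilated by $\partial/\partial b_l$ for all $l>j$. For $0\le j<n$ and $j<i\le n+1$, put
$$
y_i^{(j)}=t^{-j}\Big(y_i-\sum_{l\le j}t^lE_{il}(b_l)\Big)\equiv tE_{i,j+1}(b_{j+1})\pmod{t^2}.
$$
The functions $E_{i,j+1}(b_{j+1})$, for $j<i\le n+1$, are algebraically independent over $\CC$. By the Wronskian criterion, they are algebraically independent over $M_j$. Therefore a nonzero series of order $d$ in the formal power series ring
$$
\mathcal S_j=M_j[[t,y^{(j)}_{j+1},\ldots,y^{(j)}_{n+1}]]
$$
maps to $t^d$ times a unit of $M[[t,v_r]]$. In particular, it does not vanish on $H$.

Let $B_j\subset\cO_{W,0}$ be the image of the local ring at the center of $e$ after $j$ stages of $\beta$. It suffices to prove that $B_j\subset\mathcal S_j$ for $j<n$. The ring $\mathcal S_j\cap\cO_{W,0}$ is closed under substitution in convergent series, by Taylor expansion about the constant terms, which lie in $M_j$. This gives the case $j=0$.

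Near a point of its target, a stage is the blow up of a single ideal. So $B_{j+1}$ is generated, as an analytic algebra, by quotients $f/g\in\cO_{W,0}$ with $f,g\in B_j$. Suppose that $B_j\subset\mathcal S_j$ and $j+1<n$. If $g$ has order $d$ in $\mathcal S_j$, then $f$ has order at least $d$. We have
$$
y_i^{(j)}=t\big(E_{i,j+1}(b_{j+1})+y_i^{(j+1)}\big),
$$
where $y_{j+1}^{(j+1)}=0$. Thus in $\mathcal S_{j+1}$, $g$ is $t^d$ times a unit and $t^d$ divides $f$. Hence $f/g\in\mathcal S_{j+1}$, and $B_{j+1}\subset\mathcal S_{j+1}$.
\end{proof}

\end{document}
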